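\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Sharp strong local nondeterminism in time, space and space-time\\ for stochastic time-fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear stochastic equations on $\R^d$ with a Caputo derivative of order $\beta\in(0,2]$, a fractional Laplacian, and a Gaussian noise of Hurst index $H\in(0,1)$ integrated $\gamma\ge0$ times. We show that, on compact intervals of positive times, the covariance of the solution is comparable as a quadratic form to that of an explicit stationary field. This gives two-sided strong local nondeterminism in time, with the optimal exponent, whenever a random field solution exists, and so proves a conjecture of Chen, Lee and Xia. For $\beta=2$ and $\gamma>1$ the optimal exponent is $1/2$ below the conjectured one. We also find the exact order of the conditional variance given the solution outside a space-time box. The joint space-time inequality that these authors asked about turns out to hold if and only if $\beta<2$ and $\gamma+H\le1$. Applications include moduli of continuity at the critical exponent, moduli of non-differentiability, and sharp small ball rates.

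\medskip\noindent\textit{Keywords.} Stochastic time-fractional equations; strong local nondeterminism; Dalang-type condition; modulus of continuity; Chung's law; small ball probabilities.

\medskip\noindent\textit{2020 Mathematics Subject Classifications.} Primary 60G17, 60H15; Secondary 60G15, 60G22.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the conditional variance of the solution to
\begin{equation}\label{E:fde}
\Big(\partial_t^\beta+\frac\nu2(-\Delta)^{\alpha/2}\Big)u(t,x)=I_t^\gamma[\dot W(t,x)],\qquad t>0,\ x\in\R^d,
\end{equation}
with vanishing initial data. Here $\partial_t^\beta$ is the Caputo derivative, $I_t^\gamma$ is the Riemann--Liouville integral, and $\dot W$ is a Gaussian noise with temporal index $H$ and spatial index $\ell$.

A Gaussian field $X$ has \emph{strong local nondeterminism} (SLND) if $\Var(X(z)\mid X(z_1),\dots,X(z_n))$ is bounded below by a positive function of the distance from $z$ to the nearest $z_j$, uniformly in $n$. The notion goes back to Berman \cite{Be}, Pitt \cite{Pi}, and Cuzick and DuPreez \cite{CD}. See \cite{Xi} for its uses.

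\subsection{Motivation}

Equation \eqref{E:fde} includes the stochastic heat and wave equations, as well as models of anomalous diffusion and of viscoelastic waves. For $H\ge1/2$, Chen, Lee and Xia \cite{CLX} proved SLND in $x$, and SLND in $t$ when $\beta=1$ or when $\beta=2$ and $\gamma\le1$. For the other $\beta<2$ their temporal bound is one-sided: it allows conditioning only on the past. For $\beta=2$ and $\gamma>1$ they have no temporal bound. In \cite[Section 1.3]{CLX} they conjecture two-sided SLND in $t$ in all the missing cases, and ask when SLND holds jointly in $(t,x)$.

We settle both problems, with matching upper bounds. The main observation is that the operator in \eqref{E:fde} is causal. Any smooth function supported in positive times therefore solves the equation with a forcing that is supported in positive times, and the norm of that forcing can be read from the symbol. No information about the sign or the precise asymptotics of the fundamental solution is needed.

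\subsection{The centered Gaussian noise}

We use the noise of \cite{CLX}. It is the centered Gaussian family with
\[
\E[W(\varphi)^2]=\iint_{\R\times\R^d}|\widehat\varphi(\tau,\xi)|^2\,|\tau|^{1-2H}|\xi|^{\ell-d}\ud\tau\ud\xi,
\]
where $\widehat\varphi(\zeta)=\int e^{-i\zeta\cdot z}\varphi(z)\ud z$. The following is assumed throughout. It allows noise that is rough in time.

\begin{hypothesis}
$\alpha>0$, $\nu>0$, $\beta\in(0,2]$, $\gamma\ge0$, $H\in(0,1)$ and $\ell\in(0,2d)$.
\end{hypothesis}

\subsection{Main results}

Put $\lambda(\xi)=\frac\nu2|\xi|^\alpha$. The spatial Fourier transform of the fundamental solution $G(t,\cdot)$ is $g_{\lambda(\xi)}(t)$, where
\[
g_\lambda(t)=t^{\beta+\gamma-1}E_{\beta,\beta+\gamma}(-\lambda t^\beta)\one_{\{t>0\}}
\]
and $E_{\beta,\beta+\gamma}$ is the Mittag-Leffler function \cite[Section 2]{CLX}. The mild solution is $u(t,x)=W(G(t-\cdot,x-\cdot)\one_{[0,t]})$. For a real measure $\mu=\sum_jc_j\delta_{(t_j,x_j)}$ with finite support, the variance of $u(\mu)=\sum_jc_ju(t_j,x_j)$ is thus
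\begin{equation}\label{E:energy}
\mathcal E(\mu)=\iint\Big|\int_0^\infty e^{-i\tau s}\sum_jc_je^{-i\xi\cdot x_j}g_{\lambda(\xi)}(t_j-s)\ud s\Big|^2|\tau|^{1-2H}|\xi|^{\ell-d}\ud\tau\ud\xi.
\end{equation}
A \emph{random field solution} exists if $\mathcal E(\delta_{(t,x)})<\infty$ for all $(t,x)$. Define
\begin{gather*}
\kappa=\gamma+H-1,\qquad \chi=\alpha-\frac\ell2,\qquad \rho_0=\kappa+\frac{\beta\chi}\alpha,\\
\rho=\begin{cases}\rho_0,&\beta<2,\\ \rho_0-\frac12,&\beta=2,\end{cases}\qquad
\tilde\rho=\min\Big\{\frac{\alpha\rho}\beta,\chi\Big\},\qquad
p_*=\begin{cases}1,&\beta<2\text{ and }\kappa=0,\\0,&\text{otherwise.}\end{cases}
\end{gather*}
The exponents $\rho$ and $\tilde\rho$ are those of \cite{CLX}, except that for $\beta=2$ and $\gamma>1$ that paper uses $\rho_0$ as the temporal exponent. We write $\jb\zeta=(1+|\zeta|^2)^{1/2}$, $L(r)=\log(e+1/r)$, and $\|v\|_w^2=\int|\widehat v|^2w$ for a weight $w$. We fix $0<S<T$ and $M>0$. Constants in $\lesssim$ and $\asymp$ may depend on these numbers and on the parameters, but never on the number of conditioning points.

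Our first result compares $u$ with the stationary field whose spectral density is
\begin{equation}\label{E:f}
f(\tau,\xi)=\frac{\jb\tau^{-1-2\kappa}\,|\xi|^{\ell-d}}{|(1+i\tau)^\beta+\lambda(\xi)|^2}.
\end{equation}

\begin{theorem}[Comparison and well-posedness]\label{T:comp}
For all finitely supported real measures $\mu$ on $[S,T]\times\R^d$,
\[
\mathcal E(\mu)\asymp\|\mu\|_f^2 .
\]
A random field solution exists if and only if
\begin{equation}\label{E:Dalang}
\rho>0\quad\text{and}\quad\ell<2\alpha.
\end{equation}
\end{theorem}

\begin{proof} See Section~\ref{S:comp}. \end{proof}

In the rest of the introduction we assume \eqref{E:Dalang}.

\begin{theorem}[SLND in time and in space]\label{T:SLND}
\leavevmode
\begin{enumerate}[\rm(i)]
\item For all $x\in\R^d$, $n\ge1$ and $t,t_1,\dots,t_n\in[S,T]$, with $r=\min_j|t-t_j|$,
\[
\Var\big(u(t,x)\mid u(t_1,x),\dots,u(t_n,x)\big)\gtrsim r^{2\rho}.
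\]
\item For all $t\in[S,T]$, $n\ge1$ and $x,x_1,\dots,x_n\in B(0,M)$, with $r=\min_j|x-x_j|$,
\[
\Var\big(u(t,x)\mid u(t,x_1),\dots,u(t,x_n)\big)\gtrsim r^{2\tilde\rho}L(r)^{p_*}.
\]
\item Both bounds are optimal. The reverse of {\rm(i)} holds when $t_j=t-jr$ and $n>\rho$. The reverse of {\rm(ii)} holds when $x_j=x-jre_1$ and $n>\tilde\rho$.
\end{enumerate}
\end{theorem}

\begin{proof} See Section~\ref{S:tx}. \end{proof}

Part (i) proves the conjecture of \cite{CLX}. For $\beta=2$ and $\gamma>1$ it is stronger than the conjectured bound $r^{2\rho_0}=r^{2\rho+1}$. Part (ii) improves the spatial bound of \cite{CLX} by a logarithm when $p_*=1$.

We turn to the joint variable. For $a,b\in(0,1]$ let
\[
V_{t,x}(a,b)=\Var\big(u(t,x)\mid u(s,y):\ (s,y)\in[S,T]\times\R^d,\ |s-t|\ge a\text{ or }|y-x|\ge b\big)
\]
and
\begin{equation}\label{E:Psi}
\Psi(a,b)=\int_0^as^{2\kappa-1}\big(b\wedge s^{\beta/\alpha}\big)^{2\chi}\ud s+\one_{\{\beta=2\}}\int_0^{a\wedge b^{\alpha/2}}s^{2\rho-1}\big(a\wedge bs^{1-2/\alpha}\big)\ud s.
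\end{equation}

\begin{theorem}[Conditional variance outside a box]\label{T:box}
Uniformly in $a,b\in(0,1]$ and $x\in\R^d$, we have $V_{t,x}(a,b)\gtrsim\Psi(a,b)$ for $t\in[S,T]$, and $V_{t,x}(a,b)\lesssim\Psi(a,b)$ for $t$ in a compact subset of $(S,T)$.
\end{theorem}

If $\beta<2$, or if $\beta=2$ and $\alpha\rho_0>1$, the first integral in \eqref{E:Psi} dominates, and
\[
\Psi(a,b)\asymp\begin{cases}
a^{2\rho_0},&a\le b^{\alpha/\beta},\\
b^{2\alpha\rho_0/\beta},&a>b^{\alpha/\beta},\ \kappa<0,\\
b^{2\chi}\log(ea/b^{\alpha/\beta}),&a>b^{\alpha/\beta},\ \kappa=0,\\
a^{2\kappa}b^{2\chi},&a>b^{\alpha/\beta},\ \kappa>0.
\end{cases}
\]
The last line has the product form familiar from the fractional Brownian sheet. This decides the question of \cite{CLX}, which is whether
\begin{equation}\label{E:J}
\Var\big(u(t,x)\mid u(t_1,x_1),\dots,u(t_n,x_n)\big)\gtrsim\min_j\big(|t-t_j|^\rho+|x-x_j|^{\tilde\rho}\big)^2.
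\end{equation}

\begin{theorem}[SLND in space-time]\label{T:joint}
\leavevmode
\begin{enumerate}[\rm(i)]
\item For all parameters, \eqref{E:J} holds on $[S,T]\times B(0,M)$ with $(\rho_0,\alpha\rho_0/\beta)$ in place of $(\rho,\tilde\rho)$. In particular, \eqref{E:J} holds if $\beta<2$ and $\gamma+H\le1$.
\item If $\beta=2$ or $\gamma+H>1$, then \eqref{E:J} fails on every nonempty open subset of $(0,\infty)\times\R^d$. If $\chi<\alpha\rho/\beta$, it also fails with any other positive temporal exponent.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T:box} and~\ref{T:joint}] See Section~\ref{S:joint}. \end{proof}

The last sentence of (ii) covers $\beta=2$, $\gamma>1$, $H\ge1/2$, so the answer is the same with the convention of \cite{CLX}.

\subsection{Applications of SLND: Sample path properties}

We take the continuous version of $u$. Let $X$ be one of the following two processes.
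\begin{itemize}
\item The \emph{temporal process} $u(\cdot,x_0)$ on a compact interval $K\subset(0,\infty)$. Set $(N,\theta,p)=(1,\rho,0)$.
\item The \emph{spatial process} $u(t_0,\cdot)$ on a compact rectangle $K\subset\R^d$. Set $(N,\theta,p)=(d,\tilde\rho,p_*)$.
\end{itemize}
Intervals and rectangles have nonempty interior. Proposition~\ref{P:type} will show that
\begin{equation}\label{E:incr}
\E[(X(y)-X(z))^2]\asymp\sigma(|y-z|)^2,\qquad
\sigma(r)^2=\begin{cases}r^{2\theta}L(r)^p,&\theta<1,\\r^2L(r)^{p+1},&\theta=1,\\r^2,&\theta>1.\end{cases}
\end{equation}

\begin{remark}
In two regimes, \eqref{E:incr} corrects upper bounds stated in the variance theorem of \cite[Section 1.3]{CLX}. Both corrections can be seen from the kernel.

First, the factor $L^{p_*}$ is absent there. For $\beta=1$ and $\gamma=H=1/2$ we have $g_\lambda(t)\sim\lambda^{-1}(\pi t)^{-1/2}$ as $\lambda t\to\infty$, so $\int_0^1g_\lambda^2\asymp\lambda^{-2}\log\lambda$ for large $\lambda$.

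Second, for $\beta=2$ and $\gamma>1$, the term $\lambda^{-(1+\gamma)/2}\cos(\sqrt\lambda\,t-(1+\gamma)\pi/2)$ of $g_\lambda$ is not the largest one, but it governs the time increments. For $d=\ell=1$, $\alpha=2/3$, $\gamma=5/4$ and $H=1/2$, their variance is of order $|t-s|^{3/2}$, not $|t-s|^2$.
\end{remark}

\subsubsection{Uniform moduli of continuity}

\begin{corollary}\label{C:MC}
If $\theta\le1$, there is a constant $C_1\in(0,\infty)$ such that
\[
\lim_{r\to0}\ \sup_{y,z\in K,\ 0<|y-z|\le r}\frac{|X(y)-X(z)|}{\sigma(|y-z|)\sqrt{L(|y-z|)}}=C_1\quad\text{a.s.}
\]
\end{corollary}

The case $\theta=1$ was left open in \cite{CLX}. Lee and Zhang \cite{LZ} have since settled it for the spatial process of the fractional heat equation with $d=\ell=1$ and $2H\alpha=3$.

\subsubsection{Chung-type laws and moduli of non-differentiability}

Let $\Omega(z,r)=\sup\{|X(y)-X(z)|:y\in K,\ |y-z|\le r\}$.

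\begin{corollary}\label{C:Chung}
If $\theta<1$ and $p=0$, there are constants $C_2(z),C_3\in(0,\infty)$ such that, for each $z\in K$, almost surely
\[
\liminf_{r\to0}\frac{\Omega(z,r)}{r^\theta(\log\log(1/r))^{-\theta/N}}=C_2(z),\qquad
\liminf_{r\to0}\ \inf_{y\in K}\frac{\Omega(y,r)}{r^\theta(\log(1/r))^{-\theta/N}}=C_3.
\]
\end{corollary}

In \cite{CLX}, the temporal constant $C_2$ is shown to be finite only for $\gamma\le1-\beta$, and the finiteness of $C_3$ is posed as a question. For fields with stationary increments see \cite{WSX}.

\subsubsection{Small ball probabilities}

\begin{corollary}\label{C:sb}
The following hold as $\varepsilon\to0$.
\begin{enumerate}[\rm(i)]
\item For every $\theta>0$,
$-\log\P\{\sup_K|X|\le\varepsilon\}\asymp\varepsilon^{-N/\theta}(\log(1/\varepsilon))^{pN/(2\theta)}$.
\item If $\beta<2$ and $K\subset(0,\infty)\times\R^d$ is a compact rectangle, then
\[
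-\log\P\Big\{\sup_K|u|\le\varepsilon\Big\}\asymp\begin{cases}
\varepsilon^{-(1+d\beta/\alpha)/\rho},&d\kappa<\chi,\\
\varepsilon^{-1/\kappa}(\log(1/\varepsilon))^{1+1/\kappa},&d\kappa=\chi,\\
\varepsilon^{-d/\chi},&d\kappa>\chi.
\end{cases}
\]
\end{enumerate}
\end{corollary}

Part (i) includes the critical cases $\rho=1$ and $\tilde\rho=1$ left open in \cite{CLX}.

\subsubsection{Related work and further directions}

Lee and Xiao \cite{LX23} proved \eqref{E:J} for $\beta=1$ and $\gamma=0$. For the wave equation, an integral form of SLND is proved in \cite{LX19,Le}. The failure of \eqref{E:J} is classical for the one-dimensional wave equation with white noise, through its relation to the Brownian sheet.

Guo, Song, Wang and Xiao \cite{GSWX} treat a fractional sheet noise with $\beta<2$, $H\ge1/2$, $\gamma<1-H$ and both exponents below one. They prove joint SLND for an auxiliary field with stationary increments, rather than for $u$, and deduce path properties of $u$. The density \eqref{E:f} is a damped analogue of the density of their field.

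The existence criterion in Theorem~\ref{T:comp} is a by-product. For $H\ge1/2$ it is in \cite{CLX}, apart from necessity when $\beta=2$ and $0<\gamma\le1$. For $\gamma=0$, $\beta<2$ and all $H$, it is a case of \cite{AAMM}.

Several of our tools are borrowed. Bounding a conditional variance by pairing with a test function is the standard route to SLND, and fractional derivatives of bump functions appear in \cite{CLX} for $\beta\in\{1,2\}$. Temperate weights are taken from H\"ormander \cite[Chapter X]{Ho}. The small ball lower bounds follow the multiscale method of, for example, \cite{LS}. The borderline upper bound adapts Temlyakov's Riesz product proof \cite{Te} of the inequality behind Talagrand's theorem on the Brownian sheet \cite{Ta}.

\paragraph{Scope and limitations.}
We determine orders of magnitude, not constants, and the estimates are not uniform as $S\to0$. We do not treat Corollary~\ref{C:Chung} for $\theta=1$ or $p=1$, nor Corollary~\ref{C:sb}(ii) for $\beta=2$.

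\subsection*{Organization of the paper}

Section~\ref{S:pre} collects facts about the symbol and about weighted norms. Section~\ref{S:comp} proves the comparison theorem. Section~\ref{S:tx} treats each variable separately and Section~\ref{S:joint} treats them jointly. The corollaries are proved in Section~\ref{S:cor}.

\section{Some preliminaries---Symbol and weighted norms}\label{S:pre}

\subsection{The symbol}

The function $E_{\beta,\beta+\gamma}$ is bounded on $(-\infty,0]$; see \cite[Section 1.8]{KST}. Termwise integration for large $\operatorname{Re}z$, followed by analytic continuation, gives
\begin{equation}\label{E:Lap}
\int_0^\infty e^{-zt}g_\lambda(t)\ud t=\frac{z^{-\gamma}}{z^\beta+\lambda},\qquad\operatorname{Re}z>0,\ \lambda\ge0.
\end{equation}
Write $\omega=\sqrt\lambda$ and $z=c+i\tau$ with $c>0$. Since $|\arg z^\beta|<\pi\beta/2$, we have, uniformly in $z$ and $\lambda$,
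\begin{equation}\label{E:sym}
\begin{aligned}
|z^\beta+\lambda|&\asymp|z|^\beta+\lambda&&\text{if }\beta<2,\\
|z^2+\lambda|&=|c+i(|\tau|+\omega)|\;|c+i(|\tau|-\omega)|&&\text{if }\beta=2.
\end{aligned}
\end{equation}
For $\beta=2$, the first relation remains true whenever $|\tau|\notin[\omega/2,2\omega]$.

\subsection{Temperate weights}

A weight $w>0$ on $\R^N$ is \emph{temperate} if $w(\zeta+\zeta')\le C_0\jb{\zeta'}^kw(\zeta)$ for some $C_0,k$ and all $\zeta,\zeta'$. Products and real powers of temperate weights are temperate. By \eqref{E:sym}, the weights
\[
D_\lambda(\tau)=|(1+i\tau)^\beta+\lambda|,\qquad w_\lambda(\tau)=\jb\tau^{-1-2\kappa}D_\lambda(\tau)^{-2}
\]
are temperate, with constants \emph{independent of $\lambda$}.

If $w$ is even, $\mu$ is a finite measure, and $\psi$ is continuous with $\widehat\psi\in L^1$, then Fourier inversion and the Cauchy--Schwarz inequality give
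\begin{equation}\label{E:dual}
\Big|\int\psi\ud\mu\Big|\le(2\pi)^{-N}\|\mu\|_w\|\psi\|_{1/w}.
\end{equation}
For temperate $w$, the supremum of the left side over Schwartz functions with $\|\psi\|_{1/w}\le1$ equals $(2\pi)^{-N}\|\mu\|_w$, whether or not this is finite.

\begin{lemma}\label{L:mult}
If $w$ is temperate and $\eta$ is a Schwartz function, then $\|\eta v\|_w\le C\|v\|_w$, where $C$ depends only on $\eta$, $C_0$ and $k$.
\end{lemma}

\begin{proof}
We have $|\widehat{\eta v}|w^{1/2}\lesssim(|\widehat\eta|\jb\cdot^{k/2})*(|\widehat v|w^{1/2})$. Apply Young's inequality.
\end{proof}

We use two results from harmonic analysis.
\begin{enumerate}[(A)]
\item Multiplication by $\one_{(0,\infty)}$ is bounded on the Sobolev space of order $s$ on $\R$ when $|s|<1/2$. See \cite{St} for $s\ge0$; the case $s<0$ follows by duality.
\item (Logvinenko--Sereda; see \cite{Ko}.) Suppose that $|E\cap Q|\ge1/2$ for every unit cube $Q\subset\R^N$, and that $F\in L^2$ has spectrum in $B(0,R)$. Then $\int|F|^2\le C(N,R)\int_E|F|^2$.
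\end{enumerate}

\begin{lemma}\label{L:thick}
Let $w$ be temperate. Let $q\ge0$ satisfy $\int_Qq\le C_1$ and $|Q\cap\{q\ge1/C_1\}|\ge1/2$ for every unit cube $Q$. Then $\|v\|_{qw}\asymp\|v\|_w$ for all finite complex measures $v$ supported in $B(0,R)$. The constants depend only on $N,R,C_0,k,C_1$.
\end{lemma}

\begin{proof}
Let $F\in L^2$ have spectrum in $B(0,R+1)$. Then $F=F*\psi$ for a fixed Schwartz function $\psi$, so
\begin{equation}\label{E:pt}
|F|^2\le\|\psi\|_1\,|F|^2*|\psi|.
\end{equation}
The first condition on $q$ now gives $\int|F|^2q\lesssim\int|F|^2$. The reverse inequality follows from (B).

Fix a nonzero $\eta\in C_c^\infty(B(0,1))$ and apply these two inequalities to $F(\zeta)=\widehat v(\zeta)\widehat\eta(\zeta-\zeta_0)$. Multiply by $w(\zeta_0)$ and integrate in $\zeta_0$. Since $w$ is temperate, $\int|\widehat\eta(\zeta-\zeta_0)|^2w(\zeta_0)\ud\zeta_0\asymp w(\zeta)$, and the lemma follows.
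\end{proof}

\section{Solvability---Comparison with a stationary field}\label{S:comp}

\subsection*{Main results}

The first statement concerns a single spatial frequency. Its uniformity in $\lambda$ is the essential point.

\begin{proposition}\label{P:mode}
Let $\mathfrak m$ be a finitely supported complex measure on $[S,T]$. Put $\Phi(s)=\int g_\lambda(t-s)\,\mathfrak m(\mathrm dt)$ and $\Phi_+=\one_{(0,\infty)}\Phi$. Then, uniformly in $\mathfrak m$ and $\lambda\ge0$,
\[
\int_\R|\widehat{\Phi_+}(\tau)|^2|\tau|^{1-2H}\ud\tau\asymp\|\mathfrak m\|_{w_\lambda}^2,
\]
where both sides may be infinite.
\end{proposition}

\begin{lemma}\label{L:marg}
Let $f_1(\tau)=\int f\ud\xi$ and $f_2(\xi)=\int f\ud\tau$. If $\chi\le0$, then $f_1\equiv\infty$. If $\chi>0$, then $f_1(\tau)\asymp\jb\tau^{-1-2\rho}$. Under \eqref{E:Dalang},
\[
f_2(\xi)\asymp|\xi|^{\ell-d}\jb\xi^{-\ell-2\tilde\rho}\log^{p_*}(e+|\xi|).
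\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
For each $\xi$, apply Proposition~\ref{P:mode} with $\lambda=\lambda(\xi)$ and $\mathfrak m=\sum_jc_je^{-i\xi\cdot x_j}\delta_{t_j}$, and integrate against $|\xi|^{\ell-d}\ud\xi$. By \eqref{E:energy} this gives $\mathcal E(\mu)\asymp\|\mu\|_f^2$. In particular $\mathcal E(\delta_{(t,x)})\asymp\int f_1$, which by Lemma~\ref{L:marg} is finite exactly under \eqref{E:Dalang}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:mode}}

Let $U(\tau)=\jb\tau^{1-2H}$. The function $\Phi_+$ is integrable and supported in $[0,T]$. Lemma~\ref{L:thick}, with $q=(|\tau|/\jb\tau)^{1-2H}$, shows that the left side is comparable to $\|\Phi_+\|_U^2$.

Put $\mathfrak n(\mathrm dt)=e^t\mathfrak m(\mathrm dt)$, $k(t)=e^{-t}g_\lambda(t)$, and
\[
F(s)=e^s\Phi(s)=\int k(t-s)\,\mathfrak n(\mathrm dt),\qquad F_+=\one_{(0,\infty)}F.
\]
On $[0,T]$ the functions $e^{\pm t}$ agree with fixed Schwartz functions. Lemma~\ref{L:mult} therefore gives $\|F_+\|_U\asymp\|\Phi_+\|_U$ and $\|\mathfrak n\|_{w_\lambda}\asymp\|\mathfrak m\|_{w_\lambda}$. It remains to prove $\|F_+\|_U\asymp\|\mathfrak n\|_{w_\lambda}$.

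\medskip\noindent\textbf{Upper bound.}
By \eqref{E:Lap}, $\widehat k(\tau)=z^{-\gamma}/(z^\beta+\lambda)$ with $z=1+i\tau$. Thus $|\widehat k|^2U=w_\lambda$ and $\|F\|_U=\|\mathfrak n\|_{w_\lambda}$. Since $\|\cdot\|_U$ is the Sobolev norm of order $\frac12-H$, (A) gives $\|F_+\|_U\lesssim\|F\|_U$.

\medskip\noindent\textbf{Lower bound.}
Fix $\eta\in C_c^\infty((0,\infty))$ equal to $1$ on $[S,T]$. Given a Schwartz function $\varphi$, define the Schwartz function $h$ by
\[
\widehat h=(z^{\beta+\gamma}+\lambda z^\gamma)\,\widehat{\eta\varphi}.
\]
Then $k*h=\eta\varphi$ and $\|h\|_{1/U}=\|\eta\varphi\|_{1/w_\lambda}$.

We claim that $h$ vanishes on $(-\infty,0]$. Every real power of $z$ can be written as $z^nz^{-c}$, with an integer $n\ge0$ and $c>0$. The factor $z^n$ is the symbol of $(1+\mathrm d/\mathrm dt)^n$. The factor $z^{-c}$ is the symbol of convolution with $e^{-t}t^{c-1}\one_{\{t>0\}}/\Gamma(c)$. Both operators preserve the property of vanishing on $(-\infty,0]$, which proves the claim. Consequently
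\[
\int\varphi\ud\mathfrak n=\int(k*h)\ud\mathfrak n=\int h(s)F(s)\ud s=\int h(s)F_+(s)\ud s.
\]
By \eqref{E:dual} and Lemma~\ref{L:mult},
\[
\Big|\int\varphi\ud\mathfrak n\Big|\lesssim\|F_+\|_U\|\eta\varphi\|_{1/w_\lambda}\lesssim\|F_+\|_U\|\varphi\|_{1/w_\lambda}.
\]
Taking the supremum over $\varphi$ gives $\|\mathfrak n\|_{w_\lambda}\lesssim\|F_+\|_U$. \qed

\subsection{Proof of Lemma~\ref{L:marg}}

From now on $\lambda=\lambda(\xi)$ and $\omega=\sqrt{\lambda(\xi)}$. By \eqref{E:sym},
\begin{equation}\label{E:split}
f\asymp f_0+\one_{\{\beta=2\}}f_{\rm res},
\end{equation}
where
\[
f_0=\frac{\jb\tau^{-1-2\kappa}|\xi|^{\ell-d}}{(\jb\tau^\beta+\lambda)^2},\qquad
f_{\rm res}=\frac{\omega^{-3-2\kappa}|\xi|^{\ell-d}}{\jb{|\tau|-\omega}^2}\,\one_{\{\omega\ge2,\ \omega/2\le|\tau|\le2\omega\}}.
\]
The substitution $\xi\mapsto\jb\tau^{\beta/\alpha}\xi$ gives $\int f_0\ud\xi=C\jb\tau^{-1-2\rho_0}$, and $C<\infty$ if and only if $\chi>0$. Let $\beta=2$, so that $2\rho=2\kappa+3-2\ell/\alpha$. In polar coordinates $|\xi|^{\ell-d}\ud\xi$ becomes a multiple of $\omega^{2\ell/\alpha-1}\ud\omega$. Hence $\int f_{\rm res}\ud\xi$ is bounded for $|\tau|\le4$ and comparable to $|\tau|^{-1-2\rho}$ for $|\tau|\ge4$. This proves the claims about $f_1$.

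Now assume \eqref{E:Dalang}, which implies $\kappa+\beta>0$. If $\lambda\le2$, then $\int f_0\ud\tau\asymp|\xi|^{\ell-d}$. If $\lambda\ge2$, splitting at $|\tau|=\lambda^{1/\beta}$ gives
\[
\int f_0\ud\tau\asymp\frac{|\xi|^{\ell-d}}{\lambda^2}\Big(\int_0^{\lambda^{1/\beta}}\jb\tau^{-1-2\kappa}\ud\tau+\lambda^{-2\kappa/\beta}\Big)
\asymp\begin{cases}|\xi|^{-d-2\alpha\rho_0/\beta},&\kappa<0,\\|\xi|^{-d-2\chi}\log(e+|\xi|),&\kappa=0,\\|\xi|^{-d-2\chi},&\kappa>0.\end{cases}
\]
This settles the case $\beta<2$. For $\beta=2$ we must add
\begin{equation}\label{E:res}
\int f_{\rm res}\ud\tau\asymp|\xi|^{-d-\alpha\rho}\one_{\{\omega\ge2\}}.
\end{equation}
For large $|\xi|$ this term dominates when $\kappa\le0$, because $\rho<\rho_0$. When $\kappa>0$, the sum is comparable to $|\xi|^{-d-2\tilde\rho}$. \qed

\section{Strong local nondeterminism in $t$ and in $x$}\label{S:tx}

We assume \eqref{E:Dalang} from now on. For any centered Gaussian field,
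\begin{equation}\label{E:cv}
\Var\big(X(z)\mid X(z_1),\dots,X(z_n)\big)=\inf\Big\{\E[X(\mu)^2]:\ \mu=\delta_z-\sum_jc_j\delta_{z_j},\ c_j\in\R\Big\}.
\end{equation}

\subsection*{Main results}

Theorem~\ref{T:SLND} is contained in the next proposition. The constants are uniform in $x_0\in\R^d$ and $t_0\in[S,T]$.

\begin{proposition}\label{P:type}
Let $X$ be the temporal or the spatial process. Put $w(\zeta)=\jb\zeta^{-N-2\theta}\log^p(e+|\zeta|)$ and $\phi(r)=r^\theta L(r)^{p/2}$.
\begin{enumerate}[\rm(i)]
\item $\E[X(\mu)^2]\asymp\|\mu\|_w^2$ for all finitely supported real measures $\mu$ on $K$.
\item The conditional variance \eqref{E:cv} is $\gtrsim\phi(r)^2$, where $r=\min_j|z-z_j|$.
\item It is $\lesssim\phi(r)^2$ if $z_j=z-jre_1$ and $n>\theta$.
\item The increments satisfy \eqref{E:incr}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Theorem~\ref{T:comp}, the variance is comparable to $\|\mu\|_{f_1}^2$ for the temporal process and to $\|\mu\|_{f_2}^2$ for the spatial one. Apply Lemma~\ref{L:marg}. In the spatial case, Lemma~\ref{L:thick} removes the factor $q=(|\xi|/\jb\xi)^{\ell-d}$.

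(ii) We may assume $r>0$. Fix $\psi\in C_c^\infty(B(0,1))$ with $\psi(0)=1$, and put $\psi_r=\psi((\cdot-z)/r)$. For $\mu$ as in \eqref{E:cv} we have $\int\psi_r\ud\mu=1$, so \eqref{E:dual} gives $1\lesssim\|\mu\|_w\|\psi_r\|_{1/w}$. Since $r\le\operatorname{diam}K$, we have $1/w(\zeta/r)\lesssim\jb\zeta^{N+2\theta}r^{-N}\phi(r)^{-2}$. Therefore
\[
\|\psi_r\|_{1/w}^2=r^N\int\frac{|\widehat\psi(\zeta)|^2}{w(\zeta/r)}\ud\zeta\lesssim\phi(r)^{-2}.
\]

(iii) Let $m=\lfloor\theta\rfloor+1\le n$, and let $\mu$ be the $m$-th backward difference at $z$ with step $re_1$. Then $|\widehat\mu|=|1-e^{ir\zeta_1}|^m$, and $\|\mu\|_w^2\lesssim\int(1\wedge r|\zeta|)^{2m}w\lesssim\phi(r)^2$.

(iv) By (i) and the rotation invariance of $w$, the variance is comparable to $\int|1-e^{ir\zeta_1}|^2w$, where $r=|y-z|$. This integral is at most a multiple of $\int(1\wedge r|\zeta|)^2w$ and at least a multiple of $r^2\int_{|\zeta|\le1/r}|\zeta|^2w$. Both are comparable to $\sigma(r)^2$.
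\end{proof}

\begin{remark}
Thus SLND with respect to the canonical metric, that is, with $\sigma(r)^2$ as the lower bound, holds if and only if $\theta<1$. Indeed, for $\theta\ge1$ the second difference has variance $\lesssim\int(1\wedge r|\zeta|)^4w=o(\sigma(r)^2)$. The case $\theta=1$ gives a negative answer to the problem recorded in \cite[Section 1]{LZ}.
\end{remark}

\section{Strong local nondeterminism in $(t,x)$}\label{S:joint}

\subsection*{Main results}

A function supported in a box of sides $a$ and $b$ cannot detect features of $f$ at scales finer than $1/a$ and $1/b$. To make this precise, put
\[
A=a^{-1}+|\tau|,\qquad B=b^{-1}+|\xi|,\qquad P=|(a^{-1}+i\tau)^\beta+\lambda|+b^{-1}B^{\alpha-1},
\]
and define $f_{a,b}=A^{-1-2\kappa}B^{\ell-d}P^{-2}$.

\begin{proposition}\label{P:box}
The following hold uniformly in $a,b\in(0,1]$.
\begin{enumerate}[\rm(i)]
\item The weight $f_{a,b}$ is temperate in the variables $(a\tau,b\xi)$.
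\item $\|\psi\|_{1/f}\asymp\|\psi\|_{1/f_{a,b}}$ for all continuous $\psi$ supported in $\{|s|\le a,\ |y|\le b\}$.
\item $\iint f_{a,b}\asymp\Psi(a,b)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{P:box}}

(i) The claim is clear for $A$ and $B$. The first term of $P$ equals $a^{-\beta}D_{a^\beta\lambda}(a\tau)$, so it is temperate in $a\tau$, uniformly in $\xi$. For shifts in $\xi$ it suffices to show that
\[
\big||\xi+\xi'|^\alpha-|\xi|^\alpha\big|\lesssim(1+b|\xi'|)^{\alpha+1}\,b^{-1}B^{\alpha-1}.
\]
By scaling we may take $b=1$. If $|\xi|\ge1$ and $|\xi'|\le|\xi|/2$, use the mean value theorem. Otherwise $B\le2(1+|\xi'|)$, and the left side is $\lesssim(1+|\xi'|)^\alpha\lesssim(1+|\xi'|)^{\alpha+1}B^{-1}$, which suffices since $B\ge1$.

\medskip(ii) We apply Lemma~\ref{L:thick} in the variables $(a\tau,b\xi)$, with $w=1/f_{a,b}$ and
\[
q=\frac{f_{a,b}}f=\Big(\frac{\jb\tau}A\Big)^{1+2\kappa}\Big(\frac{|\xi|}B\Big)^{d-\ell}\Big(\frac{D_\lambda(\tau)}P\Big)^2.
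\]
Since $a\le1$, \eqref{E:sym} gives $D_\lambda\lesssim P$. Also $|\tau|/A\le\jb\tau/A\le1$. As $1+2\kappa>-1$ and $d-\ell>-d$, the integrals of $q$ over unit cubes are bounded.

It remains to bound $q$ from below on half of each unit cube. For small $\epsilon>0$, discard the points where $a|\tau|<\epsilon$ or $b|\xi|<\epsilon$. If $\beta=2$, also discard the points where
\[
a\big||\tau|-\omega\big|<\epsilon\quad\text{or}\quad b\big||\xi|-r_\tau\big|<\epsilon,\qquad r_\tau=(2\tau^2/\nu)^{1/\alpha}.
\]
A sphere meets a unit cube of $\R^d$ in a set of surface measure at most $2d$. By Fubini's theorem, the discarded part of any unit cube therefore has measure $O(\epsilon)$. Fix $\epsilon$ so that this is at most $1/2$.

At the remaining points, $A\asymp\jb\tau$ and $B\asymp|\xi|$. If $\beta<2$, then $D_\lambda\asymp A^\beta+B^\alpha\gtrsim P$. If $\beta=2$, then $D_\lambda\ge|\tau^2-\lambda|$, and
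\begin{align*}
|\tau^2-\lambda|&=(|\tau|+\omega)\big||\tau|-\omega\big|\gtrsim|(a^{-1}+i\tau)^2+\lambda|,\\
|\tau^2-\lambda|&=\tfrac\nu2\big|r_\tau^\alpha-|\xi|^\alpha\big|\gtrsim b^{-1}|\xi|^{\alpha-1}.
\end{align*}
In both cases $q\gtrsim1$.

\medskip(iii) We always have $P\lesssim A^\beta+B^\alpha$, and the reverse holds when $\beta<2$. When $\beta=2$, the reverse holds outside
\[
\mathcal R=\{|\xi|\ge b^{-1}\vee a^{-2/\alpha},\ \omega/2\le|\tau|\le2\omega\}.
\]
Indeed, for $|\tau|\notin[\omega/2,2\omega]$ this follows from \eqref{E:sym}. At the other points outside $\mathcal R$ we have $A^2+B^\alpha\lesssim a^{-2}\vee b^{-\alpha}\lesssim P$. It follows that
\[
\iint f_{a,b}\asymp\iint\frac{A^{-1-2\kappa}B^{\ell-d}}{(A^\beta+B^\alpha)^2}\ud\tau\ud\xi+\one_{\{\beta=2\}}\iint_{\mathcal R}f_{a,b}.
\]
Since $0<\ell<2\alpha$, the first integral is comparable to $\int_{1/a}^\infty A^{-1-2\kappa}(A^{\beta/\alpha}\vee b^{-1})^{-2\chi}\ud A$. With $s=1/A$, this is the first term of \eqref{E:Psi}.

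On $\mathcal R$ we have $A\asymp\omega$, $B\asymp|\xi|$, and
\[
P\asymp\omega\big(\delta+||\tau|-\omega|\big),\qquad\delta=a^{-1}+b^{-1}|\xi|^{\alpha/2-1}\lesssim\omega.
\]
Integration in $\tau$ yields a quantity comparable to $\omega^{-3-2\kappa}|\xi|^{\ell-d}/\delta$. Hence
\[
\iint_{\mathcal R}f_{a,b}\asymp\int_{b^{-1}\vee a^{-2/\alpha}}^\infty r^{-1-\alpha\rho}\big(a\wedge br^{1-\alpha/2}\big)\ud r.
\]
With $s=r^{-\alpha/2}$, this is a multiple of the second term of \eqref{E:Psi}. \qed

\subsection{Proof of Theorem~\ref{T:box}}

By Theorem~\ref{T:comp} and \eqref{E:cv}, $V_{t,x}(a,b)\asymp\inf\|\mu\|_f^2$. The infimum is over $\mu=\delta_{(t,x)}-\sum_jc_j\delta_{(t_j,x_j)}$, with finitely many points of $[S,T]\times\R^d$ outside the open box. Since $\|\cdot\|_f$ is translation invariant, we move $(t,x)$ to the origin. Write $\mathcal I=\iint f_{a,b}\asymp\Psi(a,b)$.

\medskip\noindent\textbf{Lower bound.}
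Fix $\eta\in C_c^\infty(\{|s|<1,\ |y|<1\})$ with $\eta(0)=1$. Let $\varphi$ be the inverse Fourier transform of $f_{a,b}$, and put $\psi(s,y)=\eta(s/a,y/b)\varphi(s,y)$. Then $\int\psi\ud\mu=\psi(0)=(2\pi)^{-1-d}\mathcal I$. Proposition~\ref{P:box}(ii), and Lemma~\ref{L:mult} in the rescaled variables, give
\[
\|\psi\|_{1/f}^2\lesssim\|\psi\|_{1/f_{a,b}}^2\lesssim\|\varphi\|_{1/f_{a,b}}^2=\mathcal I.
\]
Now \eqref{E:dual} yields $\|\mu\|_f^2\gtrsim\mathcal I$.

\medskip\noindent\textbf{Upper bound.}
After the translation, the time interval contains $[-\delta_0,\delta_0]$ for a fixed $\delta_0>0$. Let $\mathcal D$ be the set of points of $[-\delta_0,\delta_0]\times\R^d$ outside the open box. In $L^2(f)$, let $h$ be the component of the constant function $1$ orthogonal to all $e^{-i(s\tau+y\cdot\xi)}$ with $(s,y)\in\mathcal D$. Put $v=\iint|h|^2f$. Because $f$ is even, real and complex coefficients give the same distance from $1$ to the span of these functions. Hence $V_{t,x}(a,b)\lesssim v$.

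The continuous function
\[
\varphi(s,y)=\iint e^{i(s\tau+y\cdot\xi)}hf\ud\tau\ud\xi
\]
vanishes on $\mathcal D$, and it satisfies $\varphi(0)=v$ and $\|\varphi\|_{1/f}^2\asymp v$. Fix $\eta\in C_c^\infty((-\delta_0,\delta_0))$ with $\eta(0)=1$, and put $\psi(s,y)=\eta(s)\varphi(s,y)$. Then $\psi$ is supported in the closed box. Lemma~\ref{L:mult}, applied for each $\xi$ to the weight $1/w_\lambda$, gives $\|\psi\|_{1/f}^2\lesssim v$. By \eqref{E:dual} and Proposition~\ref{P:box}(ii),
\[
v^2=\psi(0)^2\lesssim\mathcal I\,\|\psi\|_{1/f_{a,b}}^2\lesssim\mathcal I\,\|\psi\|_{1/f}^2\lesssim\mathcal I\,v.
\]
Thus $v\lesssim\mathcal I$. \qed

\subsection{Proof of Theorem~\ref{T:joint}}

(i) Let $\delta=\min_j(|t-t_j|^{\rho_0}+|x-x_j|^{\alpha\rho_0/\beta})$, which is bounded and may be assumed positive. Choose $a$ with $a^{\rho_0}=1\wedge(\delta/2)$, and let $b=a^{\beta/\alpha}$. No $(t_j,x_j)$ lies in the open box, and $\Psi(a,b)\ge a^{2\rho_0}/(2\rho_0)\gtrsim\delta^2$. Apply Theorem~\ref{T:box}. If $\beta<2$ and $\kappa\le0$, then $\rho=\rho_0$ and $\tilde\rho=\alpha\rho_0/\beta$.

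\medskip(ii) We construct measures of the form $\mu=\delta_0-\sum_jc_j\delta_{(s_j,y_j)}$, with supports shrinking to the origin and with $\|\mu\|_f$ small. They can then be translated to any point. Fix an integer $m>\max\{\kappa+2,\chi,\alpha\rho/2\}$.

\medskip\noindent\textbf{Case 1: $\chi<\alpha\rho/\beta$.}
Here $\kappa>0$ and $\tilde\rho=\chi$. This case includes all $\beta<2$ with $\kappa>0$. Take
\[
\widehat\mu=(1-e^{ia\tau})^m(1-e^{ib\xi_1})^m.
\]
Since $f_0\lesssim\jb\tau^{-1-2\kappa}|\xi|^{-d-2\chi}$, \eqref{E:split} and \eqref{E:res} give
\[
\|\mu\|_f^2\lesssim a^{2\kappa}b^{2\chi}+\one_{\{\beta=2\}}b^{\alpha\rho}=o(b^{2\chi})\quad\text{as }a,b\to0.
\]
Every point $(s_j,y_j)$ has $|s_j|\ge a$ or $|y_j|\ge b$. Given any temporal exponent $\vartheta>0$, choose $a^\vartheta=b^\chi$. The right side of \eqref{E:J} is then at least $b^{2\chi}$, so the inequality fails.

\medskip\noindent\textbf{Case 2: $\beta=2$.}
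We imitate the identity $v(0)=2\cos(a\omega)v(-a)-v(-2a)$, valid for solutions of $v''+\omega^2v=0$. Let $\Theta(\xi)$ be a finite real linear combination of functions $\cos(y\cdot\xi)$, and take
\[
\widehat\mu=(1-e^{ia\tau})^m\big(1-2\Theta(a^{2/\alpha}\xi)e^{ia\tau}+e^{2ia\tau}\big).
\]
All the points have $s_j\le-a$, so the right side of \eqref{E:J} is at least $a^{2\rho}$. Substituting $(\tau,\xi)\mapsto(\tau/a,a^{-2/\alpha}\xi)$ and using \eqref{E:sym}, we get
\[
\|\mu\|_f^2\lesssim a^{2\rho_0}\iint\frac{(1\wedge|\tau|)^{2m}|a+i\tau|^{-1-2\kappa}}{a^2+(|\tau|+\omega)^2}\cdot\frac{|\cos\tau-\Theta(\xi)|^2}{a^2+(|\tau|-\omega)^2}\,|\xi|^{\ell-d}\ud\tau\ud\xi.
\]
As $m>\kappa+2$, the first fraction is $\lesssim U_\omega(\tau):=\jb\tau^{-1-2\kappa}\jb{|\tau|+\omega}^{-2}$. Since cosine is bounded and Lipschitz, the second fraction is
\[
\lesssim\frac1{\jb{|\tau|-\omega}^2}+\frac{|\cos\omega-\Theta(\xi)|^2}{a^2+(|\tau|-\omega)^2}.
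\]
The function $U_\omega$ varies by a bounded factor on unit intervals, so
\[
\int\frac{U_\omega(\tau)\ud\tau}{a^2+(|\tau|-\omega)^2}\lesssim\frac1a\int\frac{U_\omega(\tau)\ud\tau}{\jb{|\tau|-\omega}^2}=\frac1a\int w_\lambda(\tau)\ud\tau.
\]
Recalling that $2\rho_0=2\rho+1$, we obtain
\[
\|\mu\|_f^2\lesssim a^{2\rho}\Big(a+\int|\cos\omega-\Theta(\xi)|^2f_2(\xi)\ud\xi\Big),
\]
with a constant independent of $\Theta$ and $a$. The measure $f_2\ud\xi$ is finite and symmetric. By uniqueness of Fourier transforms, the functions $\Theta$ are dense among the real even functions in $L^2(f_2)$. Choosing first $\Theta$ and then $a$, we can make $\|\mu\|_f^2/a^{2\rho}$ arbitrarily small. \qed

\section{Zero-one laws and proofs of corollaries}\label{S:cor}

We use the following standard facts about continuous centered Gaussian fields; see \cite{LiS,MR}. The letter $Z$ denotes a standard normal variable.
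\begin{enumerate}[(G1)]
\item (Anderson.) If $\E[X(\mu)^2]\le\E[Y(\mu)^2]$ for all finitely supported $\mu$, then $\P\{\sup|X|\le\varepsilon\}\ge\P\{\sup|Y|\le\varepsilon\}$.
\item (\v Sid\'ak.) $\P\{|X_j|\le\varepsilon_j\text{ for all }j\}\ge\prod_j\P\{|X_j|\le\varepsilon_j\}$.
\item (Successive conditioning.) If each of $X_1,\dots,X_n$ has conditional variance at least $c\varepsilon^2$ given its predecessors, then $\P\{\max_j|X_j|\le\varepsilon\}\le\P\{|Z|\le c^{-1/2}\}^n$.
\item (Concentration.) If $F$ is $\Gamma$-Lipschitz along the Cameron--Martin space, then $\P\{F\le\E F-y\}\le e^{-y^2/(2\Gamma^2)}$ for $y>0$.
\item (Sudakov.) If $\E[(X_i-X_j)^2]\ge\varepsilon^2$ for all $i\ne j$, then $\E\max_{j\le n}X_j\gtrsim\varepsilon\sqrt{\log n}$.
\item (Dudley.) If the covering numbers for the canonical metric $\mathsf d$ grow polynomially, then $\mathsf d\sqrt{\log(1/\mathsf d)}$ is almost surely a modulus of continuity, up to a finite factor.
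\end{enumerate}

\subsection{Zero-one laws}

By Proposition~\ref{P:type}(i), the Cameron--Martin space of $X$ coincides, up to equivalence of norms, with that of the stationary field with density $w$ on $K$. The latter consists of the restrictions to $K$ of the functions with $\|h\|_{1/w}<\infty$, so smooth functions are dense in it.

Choose an orthonormal basis $(h_n)$ of smooth functions. Then $X=\sum_nZ_nh_n$ uniformly on $K$, almost surely, with independent standard normal $Z_n$. Each normalizing function in Corollaries~\ref{C:MC} and~\ref{C:Chung}, divided by $r$, tends to infinity. The limits therefore do not change when finitely many terms are removed. By Kolmogorov's zero-one law they are constants in $[0,\infty]$.

\subsection{Proof of Corollaries~\ref{C:MC} and~\ref{C:Chung}}

\begin{proof}[Proof of Corollary~\ref{C:MC}]
Finiteness follows from \eqref{E:incr} and (G6). For positivity, take $n\asymp r^{-1/2}$ points $z_j=z_0+j\sqrt r\,e_1$ inside $K$, and put $Y_j=X(z_j+re_1)-X(z_j)$. Let $i\ne j$ and $h=|z_i-z_j|\ge\sqrt r$. Integrating $w$ in the variables $\zeta_2,\dots,\zeta_N$, we find
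\[
\E[(Y_i-Y_j)^2]\gtrsim r^2\int_{r^{-1/2}}^{r^{-1}}|1-e^{ihs}|^2s^{1-2\theta}(\log s)^p\ud s\gtrsim\sigma(r)^2.
\]
The last step uses $\theta\le1$ and the fact that $|1-e^{ihs}|^2$ has average $\gtrsim1$ on $[R,2R]$ whenever $Rh\ge1$. By (G5), $\E\max_jY_j\ge c\,\sigma(r)\sqrt{L(r)}$. By (G4) with $\Gamma\lesssim\sigma(r)$, the maximum exceeds half of this bound with probability tending to one. Hence $C_1>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Chung}]
Let $\mathsf B$ be L\'evy's fractional Brownian motion of index $\theta$ on $\R^N$. Since $w(\zeta)\le|\zeta|^{-N-2\theta}$,
\begin{equation}\label{E:dom}
\E[X(\mu)^2]\lesssim\E[\mathsf B(\mu)^2]\quad\text{for every $\mu$ of total mass zero.}
\end{equation}
For small $\delta$ and $r$, uniformly in $z\in K$,
\begin{equation}\label{E:loc}
\exp(-C\delta^{-N/\theta})\le\P\{\Omega(z,r)\le\delta r^\theta\}\le\exp(-c\delta^{-N/\theta}).
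\end{equation}
The lower bound follows from \eqref{E:dom}, (G1), self-similarity, and the estimate $-\log\P\{\sup_{|y|\le1}|\mathsf B(y)|\le\delta\}\asymp\delta^{-N/\theta}$ of \cite{SW}. The upper bound follows from Proposition~\ref{P:type}(ii) and (G3), applied to the increments $X(y)-X(z)$ on a grid of mesh $\delta^{1/\theta}r$ through $z$.

\medskip\noindent\textbf{Positivity.}
Use the upper bound in \eqref{E:loc} with $r=2^{-n}$ and the Borel--Cantelli lemma. For $C_2$, take $\delta=(c_1\log n)^{-\theta/N}$ with $c_1$ large. For $C_3$, take $\delta=(c_1n)^{-\theta/N}$ and sum over a $2^{-n}$-net of $K$ with $O(2^{nN})$ points. This suffices because $\Omega(z',r)\le2\Omega(z,2r)$ when $|z-z'|\le r$, and because $\Omega$ is monotone in $r$.

\medskip\noindent\textbf{Finiteness.}
For large $n$, define $n$ pairs $(z_i,r_i)$ as follows. For $C_2$, take $(z,2^{-n-i})$. For $C_3$, take $(z_0+4in^{-2}e_1,\,n^{-2})$, where $z_0$ is the center of $K$.

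Let $\mu_i=r_i^{-\theta}(\delta_{y_i}-\delta_{z_i})$, where $y_i\in K$ and $|y_i-z_i|\le r_i$. Put $\eta=\min\{\theta,1-\theta\}$. The covariance formula for $\mathsf B$ shows that $|\E[\mathsf B(\mu_i)\mathsf B(\mu_j)]|$ is $\lesssim2^{-\eta|i-j|}$ in the first case and $\lesssim(1+|i-j|)^{2\theta-2}$ in the second. By \eqref{E:dom}, for any choice of signs and of the points $y_i$,
\[
\E\Big[X\Big(\sum_i\pm\mu_i\Big)^2\Big]\lesssim n^{2-\eta}.
\]
It follows that every $h$ in the unit ball of the Cameron--Martin space satisfies $\sum_i|\int h\ud\mu_i|\lesssim n^{1-\eta/2}$. Hence
\[
F=\sum_{i=1}^n\big(2\delta-r_i^{-\theta}\Omega(z_i,r_i)\big)_+
\]
is Lipschitz along that space with constant $\Gamma\lesssim n^{1-\eta/2}$.

Choose $\delta=(4C/(\eta\log n))^{\theta/N}$, with $C$ from \eqref{E:loc}. Then $\E F\ge\delta n^{1-\eta/4}$, and (G4) gives $\P\{F=0\}\le\exp(-c\delta^2n^{\eta/2})$, which is summable in $n$. So, almost surely, for all large $n$ there is an $i$ with $\Omega(z_i,r_i)\lesssim r_i^\theta(\log n)^{-\theta/N}$. Finally, $\log n\asymp\log\log(1/r_i)$ in the first case and $\log n\asymp\log(1/r_i)$ in the second.
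\end{proof}

\subsection{Small ball probabilities and proof of Corollary~\ref{C:sb}}

For a field $Y$ on a compact rectangle $K\subset\R^N$, write $\Lambda_Y(\varepsilon)=-\log\P\{\sup_K|Y|\le\varepsilon\}$.

\begin{lemma}\label{L:band}
\begin{enumerate}[\rm(i)]
\item Let $Y$ be a centered stationary Gaussian field with variance at most $\varsigma^2$ and spectrum in $\prod_i[-R_i,R_i]$, where $R_i\ge1$. Then $\Lambda_Y(\varepsilon)\le C_qR_1\cdots R_N(\varsigma/\varepsilon)^q$ for all $q,\varepsilon>0$.
\item Let $Y=\sum_{m\ge0}Y_m$ with independent terms. Suppose that $\Lambda_{Y_m}(\varepsilon)\le C_qn_m(\varsigma_m/\varepsilon)^q$ for all $q,\varepsilon>0$, where $n_m=(m+1)^k2^{cm}$ and $\varsigma_m=(m+1)^{k'}2^{-\vartheta m}$ with $k,k'\ge0$ and $c,\vartheta>0$. Then $\Lambda_Y(C\varsigma_n)\lesssim n_n$ for some $C$ and all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rescale so that every $R_i$ equals $1$, and cover the rescaled $K$ by $O(R_1\cdots R_N)$ unit cubes. The field is entire, and each derivative $\partial^jY$ has variance at most $\varsigma^2$. Suppose that $|\partial^jY|\le\varepsilon e^{-2N}2^{|j|}$ at one vertex of a cube, for all multi-indices $j$. Then Taylor's formula gives $|Y|\le\varepsilon$ on that cube. Now use (G2) and the bound $-\log\P\{|Z|\le y\}\le C_qy^{-q}$, valid for all $y>0$.

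(ii) Let $\varepsilon_m=\varsigma_n2^{-\vartheta|m-n|/2}$, so that $\sum_m\varepsilon_m\le C\varsigma_n$. By independence, $\Lambda_Y(C\varsigma_n)\le\sum_m\Lambda_{Y_m}(\varepsilon_m)$. Use the hypothesis with a small $q$ for $m\le n$ and a large $q$ for $m>n$. The terms are then $\lesssim n_n2^{-c'|m-n|}$ for some $c'>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sb}(i)]
Proposition~\ref{P:type}(ii) and (G3), on a grid of mesh $r$, give $\Lambda_X(\phi(r))\gtrsim r^{-N}$. For the reverse bound, (G1) allows us to replace $X$ by a multiple of the stationary field with density $w$. Split its spectrum into the shells $2^m\le1+|\zeta|<2^{m+1}$. Lemma~\ref{L:band} applies with $n_m=2^{Nm}$ and $\varsigma_m\asymp\phi(2^{-m})$, and gives $\Lambda_X(C\phi(r))\lesssim r^{-N}$. Solving $\phi(r)\asymp\varepsilon$ for $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sb}(ii)]
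Let $Q=\max\{(1+d\beta/\alpha)/\rho,\ d/\chi\}$. The first number is the larger one exactly when $d\kappa<\chi$. If $d\kappa=\chi$, both equal $1/\kappa$.

\medskip\noindent\textbf{Upper bound on $\Lambda_u$.}
By Theorem~\ref{T:comp} and (G1), it suffices to treat the stationary field with density $f_0$. Let $Y_{jk}$ be its component with $2^j\le1+|\tau|<2^{j+1}$ and $2^k\le1+|\xi|<2^{k+1}$. The standard deviation of $Y_{jk}$ is $\lesssim2^{-e(j,k)}$, where
\[
e(j,k)=\kappa j-\ell k/2+\max\{\beta j,\alpha k\}.
\]
Consider $e$ as a function of real $k$ on the segment $j+dk=m$, $j,k\ge0$. Its slope is $-d(\kappa+\beta)-\ell/2<0$ where $\alpha k<\beta j$, and $\chi-d\kappa$ where $\alpha k>\beta j$. Its minimum is therefore $m/Q$. Put
\[
Y_m=\sum_{j+dk=m}Y_{jk},\qquad s_{jk}=2^{m/Q-e(j,k)}\le1.
\]

If $d\kappa\ne\chi$, both slopes are nonzero, so $\sum_{j+dk=m}s_{jk}^q\le C_q$ for every $q>0$. Apply Lemma~\ref{L:band}(i) to $Y_{jk}$ at level $c\varepsilon s_{jk}^{1/2}$, with $c$ so small that these levels sum to at most $\varepsilon$. This verifies the hypothesis of Lemma~\ref{L:band}(ii) with $n_m=2^m$ and $\varsigma_m=2^{-m/Q}$.

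If $d\kappa=\chi$, use the level $\varepsilon/(m+1)$ for each of the at most $m+1$ terms. The hypothesis then holds with $n_m=(m+1)2^m$ and $\varsigma_m=(m+1)2^{-m\kappa}$. In both cases Lemma~\ref{L:band}(ii) gives the stated rate.

\medskip\noindent\textbf{Lower bound on $\Lambda_u$ when $d\kappa\ne\chi$.}
If $d\kappa<\chi$, apply Theorem~\ref{T:joint}(i) and (G3) on a grid with temporal mesh $\varepsilon^{1/\rho}$ and spatial mesh $\varepsilon^{\beta/(\alpha\rho)}$. If $d\kappa>\chi$, apply part (i) to the spatial process, for which $\theta=\chi$ and $p=0$.

\medskip\noindent\textbf{Lower bound on $\Lambda_u$ when $d\kappa=\chi$.}
Fix a cube $K_0\subset K$ of side $2\pi/R$, and let
\[
f_*=\jb\tau^{-1-2\kappa}\jb\xi^{\ell-d}(\jb\tau^\beta+\jb\xi^\alpha)^{-2}.
\]
This weight is temperate. For $\mu$ supported in $K_0$, the pointwise bound \eqref{E:pt} for $\widehat\mu$, Lemma~\ref{L:thick} and Theorem~\ref{T:comp} give
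\begin{equation}\label{E:per}
\sum_{n\in\mathbb Z^{1+d}}f_*(Rn)|\widehat\mu(Rn)|^2\lesssim\|\mu\|_{f_*}^2\lesssim\E[u(\mu)^2].
\end{equation}
For a large integer $m$, let $\mathcal K$ be the set of multiples $k$ of $5$ with $0\le m-dk\le\alpha k/\beta$. Then $|\mathcal K|\asymp m$. For $k\in\mathcal K$, the set
\[
\mathcal N_k=\mathbb Z^{1+d}\cap\big([2^{m-dk},2^{m-dk+1})\times[2^k,2^{k+1})^d\big)
\]
has $2^m$ elements. Since $d\kappa=\chi$, we have $f_*(Rn)\asymp2^{-m-2m\kappa}$ for $n\in\mathcal N_k$. With independent standard normal variables $Z_n,Z_n'$, define
\[
\Xi_k(z)=2^{-m/2-m\kappa}\sum_{n\in\mathcal N_k}\big(Z_n\cos(Rn\cdot z)+Z_n'\sin(Rn\cdot z)\big),\qquad\Xi=\sum_{k\in\mathcal K}\Xi_k.
\]
By \eqref{E:per} and (G1), $\P\{\sup_K|u|\le\varepsilon\}\le\P\{\sup_{K_0}|\Xi|\le C\varepsilon\}$.

View $K_0$ as a torus with normalized Lebesgue measure. Fix a real, smooth, even function $v$ that equals $1$ on $[1,2]^{1+d}$ and is supported in $\pm(\frac12,4)^{1+d}$. Let $T_k$ be the Fourier multiplier $v(2^{dk-m}n_0,2^{-k}n_1,\dots,2^{-k}n_d)$. By Poisson summation, the kernels of the $T_k$ are uniformly bounded in $L^1$. So for a fixed $c_0>0$, the functions $\psi_k=c_0T_k(\operatorname{sgn}\Xi_k)$ satisfy $|\psi_k|\le1$. They also satisfy
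\[
\int\psi_k=0,\qquad\int\Xi\,\psi_k=c_0\|\Xi_k\|_1.
\]
Consider a product $\psi_{k_1}\cdots\psi_{k_r}$ with $r\ge2$ and $k_1<\dots<k_r$. The indices are at least $5$ apart, so each frequency $n$ of the product satisfies
\[
2^{m-dk_1-2}<|n_0|<2^{m-dk_1+3},\qquad2^{k_r-2}<|n_1|<2^{k_r+3}.
\]
Such an $n$ is nonzero. It lies in no $\pm\mathcal N_k$, since that would force $k=k_1$ and $k=k_r$. The product is therefore orthogonal to $1$ and to $\Xi$. Consequently $\Pi=\prod_k(1+\psi_k)\ge0$ has integral one, and
\[
\sup_{K_0}|\Xi|\ge\int\Xi\,\Pi=c_0F,\qquad F=\sum_{k\in\mathcal K}\|\Xi_k\|_1.
\]
We have $\E F\asymp m2^{-m\kappa}$. By the Cauchy--Schwarz inequality and Parseval's identity, $F$ is a Lipschitz function of $(Z_n,Z_n')$ with constant $\Gamma\lesssim\sqrt m\,2^{-m/2-m\kappa}$. So (G4) gives $\P\{F\le\E F/2\}\le\exp(-cm2^m)$. Thus $\Lambda_u(cm2^{-m\kappa})\gtrsim m2^m$, which is the stated rate.
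\end{proof}

\end{document}
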